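\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Irr}{\mathrm{Irr}}
\newcommand{\IBr}{\mathrm{IBr}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\rk}{\mathrm{rk}}
\newcommand{\FF}{\mathbb F}
\newcommand{\DD}{\mathcal D}
\newcommand{\QQ}{\mathcal Q}
\newcommand{\BB}{\mathcal B}
\newcommand{\bV}{\mathbf V}
\newcommand{\bU}{\mathbf U}
\newcommand{\qb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}

\begin{document}

\title[Characters of bounded degree]
{Characters of bounded degree of the symplectic and orthogonal groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $q$ be odd and $n\geq6$. For every $r\leq n+1$ we find the exact degree
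below which all irreducible complex characters of $Sp_{2n}(q)$ are Howe lifts
from orthogonal groups of dimension less than $r$, and we prove an analogue for
spin groups. The case $r=5$ sharpens a theorem of Nguyen. We then allow an
arbitrary degree bound and an arbitrary cross characteristic. Every irreducible
Brauer character $\varphi$ of a symplectic or special orthogonal group of rank
$n$ occurs in an irreducible complex character $\chi$ with
$\varphi(1)\geq\chi(1)^{1-C/(n\log q)}$, where $C$ is an absolute constant.
We also find, for every $D$, the number of irreducible complex characters of
degree at most $D$, up to a bounded power of $q$.
\end{abstract}

\maketitle

\section{Introduction}

Many applications of the representation theory of finite classical groups need a
list of all irreducible representations below a given degree. After the lower
bounds of Landazuri and Seitz \cite{LS}, Tiep and Zalesskii \cite{TZ} found the
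smallest complex characters. Nguyen \cite{N} then showed that, for $q$ odd and
$n\geq6$, all but $q^2+12q+36$ explicitly known irreducible characters of
$Sp_{2n}(q)$ have degree greater than $(q^n-1)q^{4n-10}/2$. For $Spin_{2n+1}(q)$
and $Spin^\pm_{2n}(q)$ he reached the bounds $q^{4n-8}$ and $q^{4n-10}$. Gap
results for the smallest Brauer characters are proved in \cite{GMST} and
\cite{MM}.

These lists are now understood through the Howe correspondence. The \emph{level}
$r(\chi)$ of $\chi\in\Irr(Sp_{2n}(q))$ is the least dimension of a quadratic
space $W$ such that $\chi$ occurs in the Weil representation of
$Sp_{2n}(q)\times O(W)$. For orthogonal groups see \S2.3. The notion is due to
Gurevich and Howe \cite{GH} and to Guralnick, Larsen, and Tiep \cite{GLT}. Pan
\cite{P3} expressed it in terms of Lusztig's classification, and the characters of
small level are described in \cite{GH,Kr,P3}. By \cite{GLT}, a character of
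$Sp_{2n}(q)$ of level $r$ has degree at least $q^{nk-k(k+1)/2}((q-1)/2)^k$, where
$k=\lceil r/3\rceil$. The recent preprint \cite{CR} gives the extreme values, for
each level, of the degree of $\chi(1)$ as a polynomial in $q$.

Our first result is the exact bound, for all levels and all odd $q$. Write
$\qb nj$ for the Gaussian binomial coefficient in base $q^2$. For indices between
$1$ and $n$ put
$$D_{2j+1}=\frac12\qb nj(q^{n-j}-q^j),\qquad
D_{2j}=\frac12\qb nj\frac{(q^j-1)(q^{n+1-j}-q^j)}{q^{n+1-j}+1},$$
and put $D_{n+1}=\prod_{i=1}^n(q^i+(-1)^i)$.

\begin{theorem}\label{A}
Let $\chi$ be an irreducible complex character of $Sp_{2n}(q)$, with $n\geq6$ and
$q$ odd, and let $1\leq r\leq n+1$. Then $\chi(1)\geq D_r$, or $\chi$ has level
less than $r$. The characters of level less than $r$ correspond bijectively to the
irreducible characters of the groups $O(W)$ with $\dim W<r$. Their degrees are
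given by \eqref{lift}, and their number is the coefficient of $z^{r-1}$ in
$$\frac1{1-z}\prod_{i\geq1}\frac{(1+z^{2i-1})^4}{1-qz^{2i}}.$$
The bound is optimal: some character of level at least $r$ has degree $D_r$.
\end{theorem}

For $r=5$ the list is Nguyen's, and $D_5>q^{5n-10}/2$. For $r=6$ it has
$5q^2+24q+64$ members, and $D_6\approx q^{6n-15}/2$.

\begin{theorem}\label{B}
Let $q$ be odd, $n\geq6$, and $j\geq2$. Let $G=Spin_{2n+1}(q)$ with $2j+1\leq n$,
or $G=Spin^\alpha_{2n}(q)$ with $\alpha=\pm$ and $2j+3\leq n$. Put, respectively,
$$E_j=\qb nj,\qquad E_j=\qb nj\frac{q^{n-j}+\alpha q^j}{q^n+\alpha}.$$
Then every $\chi\in\Irr(G)$ has degree at least $E_j$ or belongs to a list of Howe
lifts, one for each irreducible character of each group $Sp_{2i}(q)$ with
$0\leq i<j$. The length of the list is the coefficient of $z^{j-1}$ in
$(1-z)^{-1}\prod_{i\geq1}(1+z^i)^4/(1-qz^i)$. Some character outside the list has
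degree $E_j$.
\end{theorem}

The degree $D_{n+1}$ is about $|Sp_{2n}(q)|^{1/4}$, and it is attained at the
largest possible level $2n$. So the level cannot give a classification beyond this
point. The next two theorems have no such restriction. The first determines the
degree of \emph{every} irreducible cross characteristic representation, up to a
small factor, by Lusztig's degree formula. For $GL_n(q)$, bounds of this kind are
due to James \cite{J} and to Brundan and Kleshchev \cite{BK}.

\begin{theorem}\label{C}
There is an absolute constant $C$ with the following property. Let $G$ be
$Sp_{2n}(q)$, $SO_{2n+1}(q)$, or $SO^\pm_{2n}(q)$, with $n\geq6$ and $q$ odd, and
let $\ell$ be any prime not dividing $q$. Then each $\varphi\in\IBr_\ell(G)$ is a
constituent of the reduction of a character $\chi=\chi_\varphi\in\Irr(G)$ such that
$$\varphi(1)\geq C^{-r(\chi)}\chi(1)\qquad\text{and}\qquad
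\varphi(1)\geq\chi(1)^{1-C/(n\log q)}.$$
For odd $\ell$, the map $\varphi\mapsto\chi_\varphi$ is a bijection onto the set of
characters whose semi-simple label has order prime to $\ell$. For $\ell=2$ it is
injective, except possibly for $SO^\pm_{2n}(q)$, where it is at most two-to-one.
\end{theorem}

Thus, for any $D$, the list of irreducible Brauer characters of degree at most $D$
contains all $\varphi$ with $\chi_\varphi(1)\leq D$, and contains only those with
$\chi_\varphi(1)^{1-C/(n\log q)}\leq D$.

Larsen, Taylor, and Tiep \cite[Theorem 9.1]{LTT} bounded the length of the complex
list by $D^{O(1/n)}$. We find its actual size.

\begin{theorem}\label{D}
Let $G$ be as in Theorem \ref{C}, in characteristic $p$. Let $1\leq D\leq|G|_p$,
and define $x\geq0$ by $D=|G|_p\,q^{-x^2}$. Then $G$ has $q^{n-x+O(1)}$ irreducible
complex characters of degree at most $D$. If $x\geq\varepsilon n$ with
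$\varepsilon>0$, then for each $\ell\neq p$ it has at most
$q^{n-x+O(1/\varepsilon)}$ irreducible $\ell$-Brauer characters of degree at most
$D$. The implied constants are absolute.
\end{theorem}

We do not treat even $q$. Theorems \ref{C} and \ref{D} do not cover the
representations of spin groups that fail to factor through $\Omega$.

In \S2 we recall Lusztig's classification and the Howe correspondence. In \S3 we
estimate degrees by deleting entries from symbols. Theorems \ref{A} and \ref{B} are
proved in \S4 and \S5. Section 6 contains the main new tool, Proposition
\ref{share}, which bounds the dimension of a module below in terms of its Bessel or
Fourier--Jacobi descents. Theorems \ref{C} and \ref{D} are proved in \S7 and \S8.

\section{Preliminaries}

\subsection{Notation}
Throughout, $q$ is a power of an odd prime $p$, and $C$ denotes a large absolute
constant, not always the same. Put $P(x)=\prod_{i=1}^x(q^{2i}-1)$, so that
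$\qb nj=P(n)/(P(j)P(n-j))$. Put $f(c)=\lfloor c^2/4\rfloor$, so that
$f(c+1)-f(c)=\lceil c/2\rceil$. Since $q\geq3$,
\begin{equation}\label{num}
\prod_{k\geq1}(1+q^{-k})<1.57,\qquad\prod_{k\geq1}(1-q^{-k})>0.56,\qquad
\prod_{k\geq1}(1-q^{-2k})>0.876.
\end{equation}
We write $GL^+=GL$ and $GL^-=GU$. If $A=\prod_iGL^\pm_{m_i}(q^{d_i})$ has rank
$m=\sum m_id_i$, then
\begin{equation}\label{GU}
q^{m(m+1)/2}\leq|GU_m(q)|_{p'}\leq\tfrac43q^{m(m+1)/2},\qquad
|A|_{p'}\leq|GU_m(q)|_{p'}.
\end{equation}
The first two inequalities follow by pairing consecutive factors. They imply the
third, because $(4/3)^2<q$.

A \emph{space} $V$ is a non-degenerate symplectic or quadratic space over $\FF_q$.
These two kinds are \emph{dual}. We write $G=G(V)$ for the full isometry group,
$[V]$ for the Witt class, $N=\dim V$, and $n=\lfloor N/2\rfloor$. Put $N^*=N$ if
$V$ is symplectic and $N^*=N-1$ if $V$ is quadratic. Put $P_V=2P(n)/(q^n+\alpha)$
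if $G=O^\alpha_{2n}(q)$, and $P_V=P(n)$ otherwise. Primed letters refer to a space
$V'$.

In \S6 and \S7 we also allow Hermitian spaces over $\FF_{q^2}$. This kind is dual
to itself, and $n=N^*=N$.

\subsection{Lusztig's classification}
A \emph{symbol} $\Lambda$ is an unordered pair of finite sets of non-negative
integers, its \emph{rows}, taken up to the usual shift. By shifting we may make
both rows non-empty. Let $x_1,\dots,x_L$ be the entries. We call $\Lambda$ odd or
even according to the parity of $L$, and we put
$$\rk\,\Lambda=\sum_ix_i-f(L-1),\qquad
h(\Lambda)=\frac{2^{\lfloor L/2\rfloor}\,
q^{\binom{L-2}2+\binom{L-4}2+\cdots}\prod_iP(x_i)}
{\prod_{i<j}|q^{x_i}\mp q^{x_j}|}.$$
The sign is minus exactly when $x_i$ and $x_j$ lie in the same row. Let
$u(\Lambda)=\deg_qh(\Lambda)-\rk\,\Lambda$. The \emph{height} of an entry $x$ is
$2x-L+1$, and the entry is \emph{double} if it lies in both rows. These notions are
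invariant under shifts.

Let $V$ be symplectic or quadratic. A character $\chi\in\Irr(G)$ has a semi-simple
label $s$ and a \emph{label} $(\Lambda_1,\Lambda_2,\mu)$; see \cite[Ch.~13]{DM},
\cite[\S13.8]{Ca}, and \cite[\S1]{AMR}. The two symbols belong to the eigenvalues
$1$ and $-1$ of $s$. They have opposite parities if $V$ is symplectic, and both
have the parity of $N$ if $V$ is quadratic. The other eigenvalues give a group $A$
as in \eqref{GU}, and $\mu$ is a unipotent character of $A$. The three ranks add up
to $n$. With $h(\mu)=|A|_{p'}/\mu(1)$, the degree formula is
\begin{equation}\label{deg}
\chi(1)=P_V/h(\chi),\qquad h(\chi)=h(\Lambda_1)h(\Lambda_2)h(\mu).
\end{equation}
The symbol of a trivial character in rank $j$ has the single entry $j$ if it is
odd, and the entries $0,j$ if it is even. Put
$$u(\chi)=u(\Lambda_1)+u(\Lambda_2),\qquad n_0(\chi)=\rk\,\Lambda_1+\rk\,\Lambda_2.$$

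We call $\chi$ \emph{basic} if $s^2=1$, that is, if $n_0(\chi)=n$. A \emph{series}
consists of the basic characters with given ranks of $\Lambda_1,\Lambda_2$ and a
given \emph{central sign} $\chi(-1)/\chi(1)$. For $Sp_{2n}(q)$ and $O^\pm_{2n}(q)$
this is a rational Lusztig series, or the set of characters above one, because the
central sign records the spinor norm of $s$. For $O_{2n+1}(q)$ it is a Lusztig
series of $SO_{2n+1}(q)$ times a character of $\{\pm1\}$.

For Hermitian $V$, the basic characters are by definition the unipotent characters
$\chi_\lambda$, where $\chi_{(N)}=1$. We put
$u(\chi_\lambda)=\sum_i\binom{\lambda_i}2$ and $r(\chi_\lambda)=N-\lambda_1$.

\subsection{The Howe correspondence}
For spaces $V,W$ of dual kinds, let $\omega_{V,W}$ be the Weil representation of
$G(V)\times G(W)$ \cite{Ger}. It is normalized to be multiplicative in each space,
and so that $G(V)$ acts by permutations on $\mathbb C[V]$ when $W$ is a hyperbolic
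plane. In the Hermitian case we use G\'erardin's representation of the unitary
group. Write $\omega_{V,W}=\sum_\chi\chi\otimes\Theta_W(\chi)$.

A symplectic space has four \emph{directions} $t$, the Witt classes of quadratic
spaces. The \emph{lifts} of $\chi$ in direction $t$ are the $\Theta_W(\chi)$ with
$[W]=t$. We write $\bar t$ for the other class of the same parity.

A quadratic space also has four directions: $1$, $\det$, the spinor norm character,
and the product of the last two. They are counted as distinct even in small
dimension. The lifts of $\chi$ in direction $t$ are the $\Theta_W(t\chi)$, and
$\bar t=t\cdot\det$.

In both cases the \emph{reverse direction} $v$ of $W$ is $[V]$ if $W$ is
symplectic, and $1$ if $W$ is quadratic.

The correspondence was determined by Aubert, Michel, and Rouquier \cite{AMR} and by
Pan \cite{P1,P2}; see also \cite{MQZ} and the summary in \cite[\S\S2,3]{P3}. It is
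multiplicity free and leaves $\mu$ and one symbol unchanged. In the other symbol it
changes the defect by one, removes a horizontal strip from the partition of one
row, and adds a horizontal strip to the partition of the other row. The first
non-zero lift removes as much as possible and adds nothing. We use this result in
the following form.

\begin{proposition}\label{howe}
Let $\chi\in\Irr(G(V))$. In {\rm(i)} and {\rm(ii)}, let $V$ be symplectic or
quadratic.
\begin{enumerate}
\item[(i)] The two pairs $\{t,\bar t\}$ correspond to the two eigenvalues $\pm1$,
and $t,\bar t$ correspond to the two rows of the associated symbol of $\chi$. Let
$c_t(\chi)$ be the height of the largest entry of row $t$. The lift of $\chi$ to
$W$ in direction $t$ is non-zero if and only if $\dim W\geq N^*-c_t(\chi)$. In case
of equality it is an irreducible character $\partial_t\chi$, whose label is
obtained by deleting that entry.
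\item[(ii)] Let $W$ be a space in direction $t$, let $v$ be the reverse direction,
let $c=N^*-\dim W$, and let $\sigma\in\Irr(G(W))$. At most one $\chi$ has
$\partial_t\chi=\sigma$, and there is one if and only if
$c_{\bar v}(\sigma)<c+1$. Its row $\bar t$ is row $v$ of $\sigma$, and its row $t$
is row $\bar v$ of $\sigma$ with a new largest entry.
\item[(iii)] If $\sigma$ occurs in a lift of $\chi$, then the eigenvalues other
than $\pm1$ of their semi-simple labels agree up to sign. Their central signs agree
up to a factor depending only on the spaces and the direction. In the Hermitian
case the eigenvalues other than $1$ agree up to inversion.
\item[(iv)] In the Hermitian case, $\Theta_W(\chi_\lambda)$ is zero if
$\dim W<N-\lambda_1$, and is $\chi_{(\lambda_2,\lambda_3,\dots)}$ if
$\dim W=N-\lambda_1$.
\end{enumerate}
\end{proposition}

The \emph{level} of $\chi$ is $r(\chi)=N^*-\max_tc_t(\chi)$. For orthogonal groups
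this is twice the level used in \cite{GLT}. A character of $SO(V)$ is given the
level of the characters above it.

\section{Symbols and degrees}

A symbol with largest entry $x$ has at most $2x+2$ entries, so its largest height
is at least $-1$. In particular $r(\chi)\leq2n$. The largest height is $-1$ exactly
for the even symbol of rank $0$. It is $0$ exactly for the odd symbols of Steinberg
characters. These have $u=0$, and their largest entry is double unless the rank is
$0$.

\begin{lemma}\label{delete}
Let $\Lambda^-$ be obtained from $\Lambda$ by deleting an entry $x$ of height $c$.
The heights of the other entries increase by $1$, and
$$\rk\,\Lambda=\rk\,\Lambda^-+\lceil c/2\rceil,\qquad
u(\Lambda)\leq u(\Lambda^-)+f(c),$$
with equality if and only if $x$ is a largest entry. In that case
$$h(\Lambda)=\delta\kappa\,q^{f(c+1)}h(\Lambda^-),\qquad
\kappa=\prod_{k=1}^x(1-q^{-2k})\Big/\prod_{y\in\Lambda^-}(1\mp q^{y-x}),$$
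where $\delta=2$ for odd $c$ and $\delta=1$ for even $c$. Moreover
$0.28<\kappa<0.79$ if $x$ is double, and $0.56<\kappa<1.57$ otherwise.
\end{lemma}

\begin{proof}
The claims on heights and ranks are immediate. By definition,
$$h(\Lambda)/h(\Lambda^-)=\delta\,q^{f(L-2)}P(x)\Big/
\prod_{y\in\Lambda^-}|q^x\mp q^y|.$$
The denominator has degree at least $(L-1)x$, with equality exactly when $x$ is
largest. Also $f(L-2)+x(x+1)-(L-1)x=f(c+1)$. This gives the formulas.

In $\kappa$, each $1-q^{-2k}$ is divided by none, one, or both of $1\pm q^{-k}$, so
the quotient lies between $1-q^{-k}$ and $1+q^{-k}$. If $x$ is double, there is a
further factor $1/2$. Now use \eqref{num}.
\end{proof}

Suppose that $\sigma=\partial_t\chi\in\Irr(G(W))$ is obtained by deleting a largest
entry of a symbol, of height $c$. Then \eqref{deg} gives
\begin{equation}\label{lift}
\chi(1)=\frac{P_V}{\delta\,q^{f(c+1)}}\cdot\frac{\sigma(1)}{\kappa P_W}.
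\end{equation}

To \emph{strip} a symbol is to delete largest entries until the rank is $0$. If an
entry of height $c$ is not double, the next height is at most $c-1$. If it is
double, the next height is $c+1$ and the one after is at most $c$. So no height
exceeds the initial one by more than $1$. A step with $c=0$ is followed by one with
$c=1$, and all steps with $c>0$ lower the rank. Since
$f(c)=\lceil c/2\rceil\lfloor c/2\rfloor$, Lemma \ref{delete} yields the following.

\begin{corollary}\label{rough}
Let $c$ be the largest height in the label of $\chi$. Put $i=\lceil c/2\rceil$ and
$j=n_0(\chi)-i$. Then $u(\chi)\leq i(i+j)$ and
$$C^{-1-j}\leq h(\Lambda_1)h(\Lambda_2)\,q^{-u(\chi)-n_0(\chi)}\leq C^{1+j}.$$
\end{corollary}

\begin{proposition}\label{balanced}
If $n\geq6$ and all heights in the label of $\chi$ are at most $n-1$, then
$h(\chi)\leq|GU_n(q)|_{p'}$.
\end{proposition}

\begin{proof}
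Let $m$ be the rank of $\mu$. If $m=n$, use \eqref{GU}. For $m<n$ we show that
$h(\chi)<q^{n(n+1)/2}$. Strip both symbols.

Suppose that a double entry of height $n-1$ is met. Deleting its two copies lowers
the rank by $n$. So the label consists of $\binom jj$ with $n=2j$, or of
$\binom{0\ j}{j}$ with $n=2j-1$. Then $h(\chi)$ is $P(j)^2q^{-j}$ or
$P(j)P(j-1)q^{-j}$, and the claim holds.

Otherwise all heights met satisfy $0\leq c\leq n-1$. Divide the contribution of
each step by $q^{(n+1)\lceil c/2\rceil/2}$, and divide $h(\mu)$ by $q^{(n+1)m/2}$.
This writes $h(\chi)q^{-n(n+1)/2}$ as a product of factors with the following upper
bounds:
$$\begin{array}{ll}
0.79&\text{for }c=0,\\
3.14\,q^{-(c+1)(n-c)/4}&\text{for odd }c,\\
1.57\,q^{-c(n-1-c)/4}&\text{for even }c>0,\\
\frac43\,q^{-m(n-m)/2}&\text{for }\mu,\text{ if }m>0.
\end{array}$$
As $n\geq6$, each bound is less than $1$, except when $n$ is odd and $c=n-1$. That
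step lowers the rank by $(n-1)/2$. So it occurs at most twice, and some other
factor accounts for a positive rank. For odd $n\geq7$ any such factor is less than
$0.2$, and $1.57^2\cdot0.2<1$.
\end{proof}

\begin{corollary}\label{level}
If $n\geq6$, then $r(\chi)\,n\log q\leq C\log\chi(1)$ for every irreducible
character $\chi$ of $Sp(V)$, $O(V)$, or $SO(V)$.
\end{corollary}

\begin{proof}
We may assume $r=r(\chi)>0$, so $\chi(1)\geq2$. If the largest height is at least
$n$, then $r\leq n$, and \eqref{lift} gives $C\chi(1)\geq q^{nr-r(r+1)/2}$.
Otherwise Proposition \ref{balanced} gives $C\chi(1)\geq q^{n(n-1)/2}$. In both
cases $C\chi(1)\geq q^{r(n-1)/4}$.
\end{proof}

\section{Symplectic groups}

\begin{proof}[Proof of Theorem \ref{A}]
1) Let $\dim W=r\leq n$ and $\sigma\in\Irr(O(W))$. The heights of $\sigma$ are at
most $r-1$, which is less than $c=2n-r$. By Proposition \ref{howe}(ii),
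$\sigma=\partial_{[W]}\chi$ for a unique $\chi$, and the new entry is higher than
all other entries in the label of $\chi$. Thus the characters of level $r$
correspond bijectively to the pairs $(W,\sigma)$. They are counted by Wall's
formula \cite{Wa}
$$\sum_W|\Irr(O(W))|\,z^{\dim W}=\prod_{i\geq1}\frac{(1+z^{2i-1})^4}{1-qz^{2i}}.$$

2) We show that $D_r$ is the least degree at level $r$, for $1\leq r\leq n$. First
let $\sigma$ be linear, and put $j=\lfloor r/2\rfloor$. As $O(W)$ is generated by
at most two classes of reflections, $\sigma$ is one of the characters listed as
directions in \S2.3. Its label consists of a trivial symbol of rank $j$ and a
symbol of rank $0$. Insert the new entry into one of these. For $r=2j+1$ the
possible degrees are
$$\frac12\qb nj(q^{n-j}\pm q^j),\qquad\frac12\qb nj(q^{n-j}\pm1).$$
For $r=2j$, with $X=q^{n+1-j}$, they have the form
$$\frac12\qb nj\frac{(q^j\pm1)(X\pm1)(X\pm q^j)}{X^2-1},\qquad
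\frac12\qb nj(q^j\pm1).$$
In each case the least value is $D_r$. It is attained by a character $\chi_r$ with
symbol $\binom{j\ \ n-j}{-}$ or $\binom{0\ \ j\ \ n+1-j}{-}$.

For $\chi_r$ we have $\kappa>0.876$, and $P_W$ is as large as possible in dimension
$r$. If $\sigma$ is not linear, then $\sigma(1)/\kappa>2/1.57>1/0.876$. So
\eqref{lift} gives $\chi(1)>D_r$.

3) For indices at most $n$ we have
$$\frac{D_{2j+1}}{D_{2j}}>\frac{q^{n-j}-q^j}{q^j-1}>1,\qquad
\frac{D_{2j}}{D_{2j-1}}=\frac{(X-1)(X-q^j)}{(q^j+1)(X-q^{j-1})}>1.$$
Also $h(\chi_n)>2\cdot0.876^2q^{n(n+1)/2}>|GU_n(q)|_{p'}$ by \eqref{GU}. Hence
$D_n<P(n)/|GU_n(q)|_{p'}=D_{n+1}$.

By Proposition \ref{balanced}, every character of level greater than $n$ has degree
at least $D_{n+1}$. Equality holds for $A=GU_n(q)$ and $\mu=1$, which gives a
character of level $2n$.
\end{proof}

\section{Spin groups}

\begin{proof}[Proof of Theorem \ref{B}]
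Write $G=Spin(V)$.

1) Consider the characters $\chi$ of $O(V)$ whose largest height $c=N^*-2i$ is at
least $n$. The heights of any $\sigma\in\Irr(Sp_{2i}(q))$ are at most $2i\leq c$.
So for each direction $t$ there is a unique $\chi$ with $\partial_t\chi=\sigma$,
and it has level $2i$.

If $2i<n$, then $t$ is the only direction of height $c$. Twisting by linear
characters permutes the directions regularly. Hence $\chi$ is irreducible on
$\Omega(V)$, and the restrictions correspond bijectively to the characters
$\sigma$. Taking $i<j$ gives our list, and its length is found in \cite{Wa}.

2) Now let $i\geq j$. For $\sigma=1$ the formula \eqref{deg} gives the degree
$E_i$, and $\kappa>0.876\cdot\frac34$. For $\sigma\neq1$ we have $\sigma(1)\geq4$
by \cite{LS}, so \eqref{lift} gives a larger degree. One checks from the formula
that $E_i\geq q^2E_{i-1}$ in this range. If $2i=n$, then $N$ is odd, $i>j$, and
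$\chi$ has at most two constituents on $\Omega(V)$. So all characters of
$\Omega(V)$ obtained here have degree at least $E_j$, and $E_j$ occurs.

3) Let $\psi$ be any other irreducible character of $G$, and put $h=P_V/\psi(1)$.
Lift its semi-simple label to the conformal group. If the multiplier is a square,
then $\psi$ factors through $\Omega(V)$. Proposition \ref{balanced} then gives
$h\leq\frac{16}3q^{n(n+1)/2}$.

Suppose the multiplier is not a square. By \cite[Lemmas 2.4, 2.5, and \S\S5, 7]{N},
$$h\leq2\,|Sp_m(q^2)\times A|_{p'}\quad(N\text{ odd}),\qquad
h\leq4\,|O^\pm_m(q^2)\times A|_{p'}\quad(N\text{ even}),$$
where $m$ is even and $A$ has rank $n-m$. We have
$|Sp_m(q^2)|_{p'}\leq q^{m(m+2)/2}$ and
$|O^\pm_m(q^2)|_{p'}\leq\frac{20}9q^{m^2/2}$. Use \eqref{GU} and the convexity of
the resulting exponents in $m$. We get $h\leq\frac{16}3q^{n(n+1)/2}$ again, unless
$N$ is odd and $m=n$. In that case $n$ is even and $h\leq2q^{n(n+2)/2}$.

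Put $e=n-2j$. By \eqref{num},
$$P_V/E_j>0.7\,q^{(n(n+2)+e^2)/2}\quad(N\text{ odd}),\qquad
P_V/E_j>q^{(n(n+1)+e(e-1))/2}\quad(N\text{ even}).$$
Here $e\geq2$ if $n$ is even, and $e\geq3$ if $N$ is even. So $h<P_V/E_j$ in all
cases, which means that $\psi(1)>E_j$.
\end{proof}

\section{Descents}

In this section and the next, Hermitian spaces are allowed. The field of scalars is
$\FF_Q$, where $Q=q^2$ in the Hermitian case and $Q=q$ otherwise.

\subsection{Bessel and Fourier--Jacobi multiplicities}
Let $V=X\oplus V_0\oplus X^*$, where $X$ and $X^*$ are totally isotropic of
dimension $k$ and orthogonal to $V_0$. Let $R=R_X\rtimes U_k$ be the unipotent
radical of the stabilizer of a full flag in $X$, with $U_k\leq GL(X)$
unitriangular. The mixed model of the Weil representation is a decomposition
\begin{equation}\label{mixed}
\omega_{V,W}=\bigoplus_{w=(w_1,\dots,w_k)\in W^k}\omega_{V_0,W}.
\end{equation}
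The group $G(V_0)\times G(W)$ acts in the natural way. The group $U_k$ only
permutes the summands, adding to each $w_i$ a combination of its predecessors. An
element of $R_X$ is given by vectors $y_1,\dots,y_k\in V_0$ and a $k\times k$
matrix. It acts on the summand $w$ by the Heisenberg operator of
$\sum y_i\otimes w_i$, times an additive character of the pairing of that matrix
with the Gram matrix of $w$.

A \emph{step} $V\to V'$ consists of two spaces of the same kind and a parameter
$a\in\FF_q^\times$. Its \emph{length} is $b=N-N'$, which may be negative. For
quadratic spaces we require $[V]-[V']=[\langle a\rangle]$. For Hermitian spaces we
take $a=1$. Let $e$ be a vector of norm $a$ spanning $\langle a\rangle$. For
$b\geq0$ define a representation $\nu$ of $RG'$ as follows.
\begin{itemize}
\item If $b=2k+1$, take $V_0=V'\perp\langle a\rangle$. Then $\nu$ is the linear
character which is generic on $U_k$, is a non-trivial additive character of
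$(y_k,e)$ on $R_X$, and is trivial on $G'$.
\item If $b=2k$, take $V_0=V'$. Then $\nu$ is a generic character of $U_k$ times
the summand $(0,\dots,0,e)$ of $\omega_{V,\langle a\rangle}$.
\end{itemize}
Thus $\nu=1$ for $b=1$, and $\nu=\omega_{V,\langle a\rangle}$ for $b=0$. Put
$$[\chi:\chi']=\langle\chi|_{RG'},\nu\chi'\rangle.$$
For $b<0$ put $[\chi:\chi']=[\chi':\chi]$, computed with parameter $-a$ (still $1$
for Hermitian spaces). This symmetry also holds for $b=0$.

The \emph{descent} along the step is $\DD\chi=\sum_{\chi'}[\chi:\chi']\chi'$. Its
adjoint is the descent along the reversed step. The next two results are finite
field versions of known principles; compare \cite{GRS,GZ},
\cite[\S\S15,16]{GGP}, and \cite{W1}. We include proofs valid for all odd $q$.

\begin{proposition}\label{commute}
Let $V\to V'$ and $W\to W'$ be steps of dual kinds with the same parameter and with
lengths $b$ and $b-1$. Then
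$$[\Theta_V\sigma:\chi']=[\sigma:\Theta_{W'}\chi'],\qquad\text{that is,}\qquad
\DD\Theta_V=\Theta_{V'}\DD.$$
If $V,V',W$ are given and no such $W'$ exists, then the left side is zero.
\end{proposition}

\begin{proof}
Reversing both steps reduces the case $b\leq0$, where $W'$ always exists, to the
case $b\geq1$. Let $R',\nu'$ belong to $W\to W'$. It suffices to show that
\begin{equation}\label{hom}
\Hom_R(\nu,\omega_{V,W})\cong
\Ind_{R'G(W')}^{G(W)}(\nu'\otimes\omega_{V',W'})
\end{equation}
as modules for $G(V')\times G(W)$. For $b=1$ this is the multiplicativity of
$\omega$. For $b\geq2$ we determine which summands in \eqref{mixed} contribute.

Suppose that $w_i$ lies in the span of its predecessors for some $i<k$. Then the
generic character is non-trivial on the stabilizer of $w$ in $U_k$. This stabilizer
acts trivially on the summand, so $w$ does not contribute.

Let $b=2k+1$. The Gram matrix of $w$ must vanish, so the span $Y$ of $w$ is totally
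isotropic. The eigenspaces of $V_0\otimes Y$ in $\omega_{V_0,W}$ are the summands
of the mixed model for $Y$, indexed by the linear maps $Y\to V_0$. The character
$\nu$ selects the map sending $w$ to $(0,\dots,0,e)$. So $w_k$ is not in the span
of its predecessors either. The selected summand is
$\omega_{V',W'}\otimes\omega_{\langle a\rangle,W'}$, where $W'=Y^\perp/Y$.

Let $b=2k$. The Gram matrix must be $\mathrm{diag}(0,\dots,0,a)$. Put
$Y=\langle w_1,\dots,w_{k-1}\rangle$. The summand is
$\omega_{V',\langle w_k\rangle}\otimes\omega_{V',w_k^\perp}$. The multiplicity
space of $\nu|_{R_X}$ in it is the space of $V'\otimes Y$-invariants of the second
factor. This is $\omega_{V',W'}$, where $W'=\langle w_1,\dots,w_k\rangle^\perp/Y$.

In both cases the contributing $w$ are the independent tuples with a prescribed
Gram matrix. They exist exactly when $W'$ does, and they form one $G(W)$-orbit by
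Witt's theorem. The stabilizer of the $U_k$-orbit of $w$ is $R'G(W')$. It acts on
the multiplicity space found above, twisted by the generic character through its
map to $U_k$. This action is $\nu'\otimes\omega_{V',W'}$, up to conjugation by a
diagonal element centralizing $G(W')$. This proves \eqref{hom}.
\end{proof}

Write $\tau\rtimes\chi'$ for Harish-Chandra induction from $GL_k(Q)\times G(V')$ to
$G(V^+)$, where $V^+$ is the sum of $V'$ and $k$ hyperbolic planes.

\begin{lemma}\label{pad}
Let $\chi$ be basic, and let $\tau\in\Irr(GL_k(Q))$ be cuspidal, with $k\geq2$.
Then $[\chi:\tau\rtimes\chi']=[\chi:\chi']$ for all $\chi'$, where both steps have
the same parameter.
\end{lemma}

\begin{proof}
We use induction on $N+N^*$. If $V=0$ is quadratic or Hermitian, both sides are
multiplicities in Gelfand--Graev characters of groups with connected center. They
are equal because $\tau$ is generic and Harish-Chandra restriction preserves
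Gelfand--Graev characters \cite[Ch.~14]{DM}.

In all other symplectic and quadratic cases, some $c_t(\chi)$ is non-negative.
Twisting all characters by $t$ if $V$ is quadratic, we have
$\Theta_V(\partial_t\chi)=\chi+\sum\chi_i$. By Proposition \ref{howe}, the $\chi_i$
are basic and $c_t(\chi_i)>c_t(\chi)$. By repeating this, we write $\chi$ as a
combination of characters $\Theta_V\sigma$, with $\sigma$ basic on spaces with
smaller $N+N^*$. The same holds for Hermitian $V\neq0$ by Proposition
\ref{howe}(iv).

Kudla's filtration (\cite{Ku}; see \cite[\S3]{AMR} for finite fields) gives
$\Theta_{W^+}(\tau\rtimes\chi')=\tau_1\rtimes\Theta_{W'}\chi'$ with $\tau_1$
cuspidal, since only the term of rank $k$ can involve $\tau$. The left side is zero
if $W^+$ has Witt index less than $k$. By Proposition \ref{commute} and induction,
$$[\Theta_V\sigma:\tau\rtimes\chi']=[\sigma:\tau_1\rtimes\Theta_{W'}\chi']
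=[\sigma:\Theta_{W'}\chi']=[\Theta_V\sigma:\chi'].$$
\end{proof}

\subsection{The dimension of a descent}
Fix a prime $\ell\neq p$, and write $\hat\chi$ for the reduction of $\chi$. A
Brauer character always means the Brauer character of a module.

Let $\QQ(V)$ be the set of irreducible characters whose semi-simple label has
$\ell'$-part of order at most $2$ (of order $1$ in the Hermitian case). It is a
union of blocks by \cite{BM}. Let $\DD_\ell$ be $\DD$ followed by projection to
$\QQ(V')$. By Proposition \ref{howe}(iii), Proposition \ref{commute} also holds for
$\DD_\ell$.

Since $R$ is a $p$-group, $\DD$ and $\DD_\ell$ commute with reduction. They send
Brauer characters to Brauer characters, and projective characters to projective
characters.

\begin{proposition}\label{share}
Let $V\to V'$ be a step of length $b\geq1$. Let $\varphi$ be a Brauer character of
$G$ with $\varphi=\hat\rho$, where $\rho$ is a rational combination of basic
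characters. Then
$$\frac{\varphi(1)}{|G|_p}\geq C^{1-b}\,q^{-n'}\,
\frac{(\DD_\ell\varphi)(1)}{|G'|_p}.$$
\end{proposition}

\begin{proof}
If $b=1$, then $\DD$ is restriction and $|G|_p=q^{n'}|G'|_p$. So let $b\geq2$.

By Zsigmondy's theorem, applied to two consecutive odd exponents, there is an odd
$k\geq3$ with $b/2\leq k\leq b+4$ such that $q^k-1$ has a primitive prime divisor
$\pi\neq\ell$. Let $V^+$ be as above and put $G^+=G(V^+)$. Let $F$ be the descent
of $\rho$ along $V\to V^+$. This step has length $b-2k\leq0$. So
$F=\Ind_{RG}^{G^+}(\nu\rho)$, where $R$ and $\nu$ belong to the reversed step. In
all cases $\nu(1)|G^+|_p=q^n|R|\,|G|_p$. Thus $\hat F$ is a Brauer character of
degree
\begin{equation}\label{total}
q^n\varphi(1)\,|G^+|_{p'}/|G|_{p'}.
\end{equation}

Call $\theta\in\FF_{Q^k}^\times$ \emph{good} if $\pi$ divides its order. At least
half of all elements are good, and goodness depends only on the $\ell'$-part. The
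order of $q$ modulo $\pi$ is the odd number $k$. Hence a good $\theta$ has degree
$k$ over $\FF_Q$, and is not conjugate to its dual $\theta^{-1}$ (or $\theta^{-q}$
in the Hermitian case). Up to conjugacy and duality there are at least
$(Q^k-1)/(4k)$ good elements. Each gives a cuspidal character $\tau_\theta$ of
$GL_k(Q)$.

The characters $\tau_\theta\rtimes\chi'$ with $\chi'\in\QQ(V')$ are irreducible and
distinct, because no eigenvalue of the label of $\chi'$ has order divisible by
$\pi$. They are exactly the characters whose semi-simple label is the sum of a good
part and a label from $\QQ(V')$. This condition depends only on the $\ell'$-part of
the label. So they form a union of blocks by \cite{BM}.

By Lemma \ref{pad}, the part of $F$ in these blocks is
$\sum_\theta\tau_\theta\rtimes\DD_\ell\rho$. Its degree is at least
$$\frac{Q^k-1}{4k}\cdot\frac{|G^+|_{p'}}{(Q^k-1)\,|G'|_{p'}}\cdot
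(\DD_\ell\varphi)(1).$$
A block summand of a module has at most the dimension of the module, so this is at
most \eqref{total}. Finally, $|G|_{p'}/(q^n|G|_p)$ lies between $1/2$ and $3$ for
every space, and $24k\leq C^{b-1}$.
\end{proof}

\section{Brauer characters}

We deduce Theorem \ref{C} from the following statement.

\begin{proposition}\label{main}
For every space $V$ there is an injection $\varphi\mapsto\chi$ from the irreducible
Brauer characters in $\QQ(V)$ to the basic characters, such that $\varphi$ occurs
in $\hat\chi$ and
\begin{equation}\label{star}
\varphi(1)\geq C^{-r(\chi)}\,|G|_p\,q^{-u(\chi)}.
\end{equation}
\end{proposition}

To apply Proposition \ref{share}, we need to know which iterated descents of
$\varphi$ are non-zero. We use a triangular system of projective characters. This
method goes back to Geck, and is used with generalized Gelfand--Graev characters in
\cite{BDT,Ch}.

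\begin{lemma}\label{triangle}
Let $\BB$ be a union of blocks with $l$ irreducible Brauer characters. Suppose that
$\chi_1,\dots,\chi_l\in\BB$ and projective characters $\Phi_1,\dots,\Phi_l$ give a
triangular matrix $\mathsf M=(\langle\chi_i,\Phi_j\rangle)$ with non-zero diagonal.
Then the $\hat\chi_i$ span the Brauer characters in $\BB$ over $\mathbb Q$. The
irreducible Brauer characters can be numbered so that $\varphi_i$ occurs in
$\hat\chi_i$ and $\langle\varphi_i,\Phi_i\rangle\neq0$, and so that $\varphi_j$
occurs in $\hat\chi_i$ only if $\mathsf M_{ij}\neq0$.
\end{lemma}

\begin{proof}
Write $\mathsf M=\mathsf D\mathsf E$, where $\mathsf D$ consists of decomposition
numbers and $\mathsf E=(\langle\varphi_i,\Phi_j\rangle)$. Both factors are
non-singular, with non-negative integer entries. Number the $\varphi_i$ so that
$\mathsf E$ has non-zero diagonal. Then $\mathsf D_{ij}\leq\mathsf M_{ij}$. So
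$\mathsf D$ is triangular, and its diagonal is non-zero.
\end{proof}

\subsection{Odd primes}
Here $V$ is symplectic or quadratic. For large $p$, Wang \cite{W1,W2} computed the
first descents of complex characters explicitly. We need less precise information,
but we need it for all odd $q$.

Given a step $V\to V'$, match a direction $t$ of $V$ with the direction
$t'=t-[\langle a\rangle]$ of $V'$ in the symplectic case, and with $t'=t$ in the
quadratic case.

\begin{lemma}\label{match}
Let $\chi,\chi'$ be irreducible. If $c_t(\chi)-c_{t'}(\chi')=\pm1$, then
$[\chi:\chi']=[\partial_t\chi:\partial_{t'}\chi']$. Otherwise $[\chi:\chi']=0$.
\end{lemma}

\begin{proof}
The difference of $c=c_t(\chi)$ and $c'=c_{t'}(\chi')$ is odd. By symmetry we may
assume $c>c'$. In the quadratic case we may twist so that $t=1$. Put
$\sigma=\partial_t\chi$. Then
$$[\chi:\chi']\leq[\Theta_V\sigma:\chi']=[\sigma:\Theta_{W'}\chi'],\qquad
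\dim W'=N'^*-(c-1).$$
The right side vanishes if $c-1>c'$.

If $c-1=c'$, then $\Theta_{W'}\chi'=\partial_{t'}\chi'$. The other constituents of
$\Theta_V\sigma$ have $c_t>c$, so they contribute nothing, by the case just proved.
Hence equality holds.
\end{proof}

Put $\Delta(\chi,\chi')=u(\chi')+n_0(\chi')-u(\chi)$. Call the pair $(\chi,\chi')$
\emph{tight} if both characters are basic, $[\chi:\chi']\neq0$, and
$\Delta(\chi,\chi')=0$.

\begin{proposition}\label{tight}
\begin{enumerate}
\item[(i)] If $[\chi:\chi']\neq0$, then $\Delta(\chi,\chi')\geq0$.
\item[(ii)] Given the step and $\chi'$, each series contains at most one $\chi$
such that $(\chi,\chi')$ is tight.
\item[(iii)] Every basic $\chi$ lies in a tight pair $(\chi,\chi')$. If
$r(\chi)>0$, the step can be chosen with $b\geq1$ and $r(\chi')\leq r(\chi)-b+1$.
\end{enumerate}
\end{proposition}

\begin{proof}
Call $t$ \emph{leading} for $\chi$ if $c_t(\chi)\geq c_{\bar t}(\chi)$. Suppose
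that $[\chi:\chi']\neq0$ and that $t'$ is leading for $\chi'$. With $c,c'$ as
above, Lemma \ref{match} gives $c=c'\pm1$. By Lemma \ref{delete},
\begin{equation}\label{Delta}
\Delta(\chi,\chi')\geq\Delta(\partial_t\chi,\partial_{t'}\chi')+
\begin{cases}0,&c=c'+1,\\ c',&c=c'-1,\end{cases}
\end{equation}
since the last term is $f(c'+1)-f(c)$. Equality holds exactly when $t$ is leading
for $\chi$.

1) We prove (i) and (ii) by induction on $N'+N'^*$. If all heights of $\chi'$ are
negative, then both its symbols are even of rank $0$. So both symbols of $\chi$ are
odd, with heights at most $0$, and are therefore Steinberg symbols. Thus
$\Delta=0$, and a basic $\chi$ is determined by its series.

Otherwise choose a leading $t'$ with $c'\geq0$. Then (i) follows from \eqref{Delta}
and induction. If the pair is tight, then $(\partial_t\chi,\partial_{t'}\chi')$ is
tight and $t$ is leading. Also $c=c'+1$, unless $c'=0$ and $c=-1$. When $c'=0$, the
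value $c=-1$ occurs exactly if the symbol containing row $t$ has rank $0$. So the
series of $\chi$ determines $c$, and hence the series of $\partial_t\chi$. By
induction it determines $\partial_t\chi$, and therefore $\chi$.

2) We prove (iii) by induction on $N+N^*$. If $V=0$ is quadratic, take
$V'=\langle1\rangle$. In any other case where all heights of $\chi$ are at most
$0$, the label is a Steinberg label. Then $\chi$ occurs in a Gelfand--Graev
character, and we take $V'=0$.

Otherwise choose $t$ with $c=c_t(\chi)\geq1$ maximal, and put
$\sigma=\partial_t\chi$. Choose a tight pair $(\sigma,\sigma')$, on a step
$W\to W'$. Let $V\to V'$ have the same parameter and length greater by one. The
space $V'$ exists because $N'^*=\dim W'+c-1\geq0$. The reverse directions $v,v'$ of
$W,W'$ are matched, and
$$c_v(\sigma)\leq c+1,\qquad c_{\bar v}(\sigma)\leq c-1.$$
By (i) and \eqref{Delta}, a leading direction of $\sigma'$ of positive height has
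height one less than the matching direction of $\sigma$. So $c_{v'}(\sigma')$ and
$c_{\bar v'}(\sigma')$ are both at most $c$. The second cannot equal $c$, for it
would then be leading, and hence at most $c-2$.

Proposition \ref{howe}(ii) now gives $\chi'$ with $\partial_{t'}\chi'=\sigma'$. The
direction $t'$ is leading for $\chi'$, of height $c-1$. By Lemma \ref{match} and
\eqref{Delta}, the pair $(\chi,\chi')$ is tight.

Inductively, this construction gives $b\geq1$ for quadratic $V\neq0$, and $b\geq0$
for symplectic $V$, with $b\geq2$ if the level is positive. The bound on $r(\chi')$
follows from Lemma \ref{match}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{main} for $\ell$ odd and $V$ not Hermitian]
By \cite{BM}, $\QQ(V)$ splits into unions of blocks $\BB$, each containing exactly
one series. For $Sp(V)$ and $SO(V)$ the corresponding Lusztig series is a basic set
\cite{Ge}. So the number of irreducible Brauer characters in $\BB$ is the size of
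the series. This equality passes to $O(V)$ by Clifford theory, since an involution
permuting two bases of a vector space fixes equally many elements of each.

For each basic $\chi\in\BB$ we construct a projective character $\Phi_\chi$ in
$\BB$ with the following property:
\begin{quote}
$\Phi_\chi$ contains $\chi$, all its constituents $\psi$ have
$u(\psi)\leq u(\chi)$, and $\chi$ is the only basic one for which equality holds.
\end{quote}

Every $\psi$ has $q^{u(\psi)}\leq|G|_p$. For basic $\psi$, equality means that the
degree polynomial is constant. So it holds exactly for the characters of level $0$.
These are linear of order at most $2$, and have distinct reductions. If
$r(\chi)=0$, we can therefore take the projective cover of $\hat\chi$.

If $r(\chi)>0$, choose $\chi'$ as in Proposition \ref{tight}(iii), so that $N'<N$.
Let $\Phi_\chi$ be the part in $\BB$ of the descent of $\Phi_{\chi'}$ along
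$V'\to V$. It contains $\chi$. Any constituent $\psi$ has $[\psi:\psi']\neq0$ for
some constituent $\psi'$ of $\Phi_{\chi'}$. Hence
$$u(\psi)\leq u(\psi')+n_0(\psi')\leq u(\chi')+n'=u(\chi).$$
Equality forces $\psi'$ to be basic, and then $\psi'=\chi'$. If $\psi$ is also
basic, Proposition \ref{tight}(ii) gives $\psi=\chi$.

Order the series by $u$ and apply Lemma \ref{triangle}. In particular, Proposition
\ref{share} applies to all Brauer characters in $\QQ(V)$, for all $V$.

It remains to prove \eqref{star} for any Brauer character $\varphi$ in $\QQ(V)$
with $\langle\varphi,\Phi_\chi\rangle\neq0$. This is clear if $r(\chi)=0$.
Otherwise $\langle\DD_\ell\varphi,\Phi_{\chi'}\rangle\neq0$, and Proposition
\ref{share} and induction give
$$\varphi(1)/|G|_p\geq C^{1-b-r(\chi')}q^{-n'-u(\chi')}
\geq C^{-r(\chi)}q^{-u(\chi)}.$$
\end{proof}

Here $\varphi\mapsto\chi$ is a bijection, and $\varphi$ is the only constituent of
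$\hat\chi$ which does not occur in the reduction of a basic character with larger
$u$. So the bijection commutes with twisting by $\det$. It therefore induces a
bijection for $SO(V)$, with the same ratios $\varphi(1)/\chi(1)$.

\subsection{The prime $2$ and unitary groups}
Now let $\ell=2$, or let $V$ be Hermitian. Then the number $l(V)$ of irreducible
Brauer characters in $\QQ(V)$ equals the number of unipotent classes of $G(V)$. For
unitary groups this is contained in \cite{Ge}.

For $\ell=2$, the Morita equivalences of \cite{BR}, recalled in \S7.3, give
$$|\IBr_2(G(V))|=\sum_sl(V_s)\prod_i\mathrm{par}(m_i).$$
Here $s$ runs over the semi-simple classes of odd order, its centralizer is
$G(V_s)\times\prod_iGL^\pm_{m_i}(q^{d_i})$, and $\mathrm{par}$ counts partitions.
For $O(V)$ we use that its irreducible $2$-Brauer characters correspond to the
orbits on those of $SO(V)$, and that Lusztig induction is equivariant. The
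$2$-regular classes are counted by the same sum, with $l(V_s)$ replaced by the
number of unipotent classes of $G(V_s)$. So the two numbers agree by induction.

A \emph{chain} is a sequence $\bV=(V_0,V_1,\dots)$ of spaces, eventually zero, in
which consecutive terms have dual kinds and the following hold:
\begin{itemize}
\item the numbers $\lambda_i=\dim V_{i-1}-\dim V_i$ are non-increasing;
\item if $V_{i-1}$ is quadratic and $\lambda_i=\lambda_{i+1}$, then
$[V_{i-1}]=[V_{i+1}]$.
\end{itemize}
By Wall's classification \cite{Wa}, the chains with $V_0=V$ are equinumerous with
the unipotent classes of $G(V)$. Indeed, the transpose of $\lambda$ is the Jordan
type, and $[V_{i-1}]-[V_{i+1}]$ gives the form attached to the blocks of size $i$.
Put $\bV^-=(V_1,V_2,\dots)$.

\begin{proof}[Proof of Proposition \ref{main} in the remaining cases]
1) We attach a basic character $\chi_{\bV}$ to each chain. Put $V=V_0$ and
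$c=N^*-\dim V_1$. In the Hermitian case let $\chi_{\bV}=\chi_\lambda$, and read
$f(c)$ as $\binom c2$ below. In the other cases let $\chi_{\bV}=1$ if $V=0$.
Otherwise define it by $\partial_t\chi_{\bV}=\chi_{\bV^-}$, where $t=[V_1]$ or
$t=1$.

We check inductively that it exists, that its largest height is $c$, and that for
symplectic $V$ this height occurs only in direction $[V_1]$. If $V$ is symplectic,
the heights of $\chi_{\bV^-}$ are at most $\lambda_2-1<c$. If $V$ is quadratic,
they are at most $\lambda_2\leq c+1$. The value $c+1$ occurs only if
$\lambda_1=\lambda_2$, and then only in the direction $[V_2]=[V]$, which is the
reverse direction. In both cases Proposition \ref{howe}(ii) gives the claims. Hence
$$r(\chi_{\bV})=\dim V_1,\qquad u(\chi_{\bV})=u(\chi_{\bV^-})+f(c).$$

2) We attach to $\bV$ a \emph{path} $V=V^{(0)}\to\dots\to V^{(\lambda_1)}=0$ of
steps of non-negative length. Take the path
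$V_1=W^{(0)}\to\dots\to W^{(\lambda_2)}=0$ of $\bV^-$, and prolong it by
$\lambda_1-\lambda_2$ steps. If $V_1$ is quadratic, use
$0\to\langle1\rangle\to0\to\cdots\to0$, as in \cite{W2}; otherwise use steps
$0\to0$. The path of $\bV$ has the same parameters as the prolonged path, and
lengths greater by one. Thus $\dim V^{(i)}=\dim W^{(i)}+\lambda_1-i$.

If $V$ is symplectic, the parameters add up to $[V_1]$ in the Witt group. So if $V$
is quadratic, then $V^{(\lambda_2)}$ must have class $[V]-[V_2]$ and dimension
$\lambda_1-\lambda_2$. Such a space exists by the definition of a chain. We choose
the remaining parameters by diagonalizing it.

Let $n_i$ be the rank of $G(V^{(i)})$. It exceeds the rank of $G(W^{(i)})$ by
$f(c-i+1)-f(c-i)$. Summing and using induction gives the first of the formulas
\begin{equation}\label{ranks}
\sum_{i\geq1}n_i=u(\chi_{\bV}),\qquad
|G(V^{(\lambda_2)})|_p=q^{\sum_{i>\lambda_2}n_i}.
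\end{equation}
The second holds because the last $\lambda_1-\lambda_2$ lengths are $1,1,\dots$ or
$0,2,0,2,\dots$.

3) Let $\Phi_{\bV}$ be the projective character obtained from the trivial group by
applying $\DD_\ell$ along the reversed path. For $\sigma\in\QQ(W)$, Proposition
\ref{commute} computes $\langle\Theta_V\sigma,\Phi_{\bV}\rangle$ by descending
$\sigma$ to a space of dimension $\dim W-\dim V_1$ and Witt class $[W]-[V_1]$. So
this number is zero if $\dim W\leq\dim V_1$ and $W\not\cong V_1$. For $W=V_1$ it is
a positive multiple of $\langle\sigma,\Phi_{\bV^-}\rangle$.

Let $\bU$ be a chain with $U_0=V$ and $\langle\chi_{\bU},\Phi_{\bV}\rangle\neq0$.
Since $\chi_{\bU}$ occurs in $\Theta_V\chi_{\bU^-}$, either $\dim U_1>\dim V_1$, or
$U_1=V_1$ and $\langle\chi_{\bU^-},\Phi_{\bV^-}\rangle\neq0$. So the matrix of
these scalar products is triangular for the lexicographic order on dimensions.

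The constituents of $\Theta_V\chi_{\bV^-}$ other than $\chi_{\bV}$ occur in lifts
from smaller spaces, so they are orthogonal to $\Phi_{\bV}$. By induction the
diagonal is non-zero, and Lemma \ref{triangle} applies.

4) Let $\langle\varphi,\Phi_{\bV}\rangle\neq0$. The first $\lambda_2$ steps of the
path have lengths $b_i\geq1$, with $\sum(b_i-1)=\dim V_1$. The descent of $\varphi$
along them is non-zero. Apply Proposition \ref{share} to each of these steps, and
then use \eqref{ranks}. This gives \eqref{star}.
\end{proof}

\subsection{Arbitrary blocks}

\begin{proof}[Proof of Theorem \ref{C}]
For a basic character of a symplectic or orthogonal group, Corollary \ref{rough}
gives $\chi(1)\leq C^{r(\chi)}|G|_pq^{-u(\chi)}$; at level $0$ both sides are $1$.
So Proposition \ref{main} gives $\varphi(1)\geq C^{-r(\chi)}\chi(1)$ in $\QQ(V)$.

For odd $\ell$ this passes to $SO(V)$, as noted in \S7.1. For $\ell=2$, take the
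Brauer character of $O(V)$ above $\varphi$, restrict its partner to $SO(V)$, and
choose a constituent whose reduction contains $\varphi$. This loses at most a
factor $2$, and nothing at level $0$. Distinct partners have distinct reductions,
so they are not twists of each other. Hence the map is at most two-to-one, and it
is injective if $N$ is odd.

For the unipotent blocks of $GU_m(Q)$, with $Q$ any power of $q$, Proposition
\ref{main} and the hook formula give $\varphi(1)\geq C^{-m}\chi(1)$.

The same holds for $GL_m(Q)$; compare \cite{BK}. Indeed, restricting a module $M$
to the mirabolic subgroup gives
$$\dim M\geq(Q^{m-1}-1)\cdots(Q^{m-b+1}-1)\dim M^{(b)},$$
where $M^{(b)}$ is the $b$th derivative. James's simple module labeled by $\lambda$
occurs in $\hat\chi_\lambda$, and its iterated derivative along the columns of
$\lambda$ is non-zero \cite{J}. So its dimension is at least
$0.56\,Q^{\binom m2-\sum\binom{\lambda_i}2}\geq C^{-m}\chi_\lambda(1)$.

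Now let $\varphi\in\IBr_\ell(G)$ belong to the semi-simple $\ell'$-element $s$ of
the dual group. The centralizer of $s$ lies in the dual of a Levi subgroup
$$K=G_0\times\prod_iGL^\pm_{m_i}(q^{d_i}),$$
where the symplectic or special orthogonal group $G_0$ accounts for the eigenvalues
$\pm1$. By \cite{BR}, $\pm R_K^G$ is induced by a Morita equivalence between the
unions of blocks attached to $s$. It multiplies all ordinary and Brauer degrees by
$|G:K|_{p'}$.

Up to a linear character, the blocks of $K$ involved are products of those treated
above. Choose the ordinary character factor by factor, with $\chi_0$ on $G_0$, and
let $\chi_\varphi$ be its image. It has the same symbols as $\chi_0$, so
$r(\chi_\varphi)=r(\chi_0)+2\sum m_id_i$. This proves the first inequality and the
statements about the map. The second inequality follows from Corollary \ref{level}.
\end{proof}

\section{Counting characters}

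\begin{proof}[Proof of Theorem \ref{D}]
Changing $D$ by a bounded factor changes $x$ by $O(1)$. So we may work with $G(V)$.
At most four characters share a label, and $\chi(1)$ is within a bounded factor of
$|G|_pq^n/h(\chi)$. It therefore suffices to count the labels with
$q^{-n}h(\chi)\geq q^{x^2}$.

The part $\mu$ of a label assigns a partition $\lambda(g)$ to each monic
irreducible $g\in\FF_q[z]$ other than $z\pm2$. Here $g$ is the minimal polynomial
of $\beta+\beta^{-1}$, for an eigenvalue $\beta$. Put $Q_g=q^{\deg g}$. If $\mu$
has rank $m$, the hook formula gives
$$q^{-m}h(\mu)=\prod_gQ_g^{\sum_k\binom{\lambda(g)_k}2}
\prod_{y}\bigl(1-(\pm Q_g)^{-y}\bigr),$$
where $y$ runs over the hook lengths of $\lambda(g)$.

For a monic polynomial $g_0$ put $F(g_0)=\prod_{g\mid g_0}(1+2/Q_g)$. The mean of
$F^2$ over the monic polynomials of any given degree is at most
$\prod_g(1+6/Q_g^2)\leq C$.

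1) \emph{Upper bound.} Let $g_k$ be the product of the polynomials $g$, each taken
as often as $k$ occurs in $\lambda(g)$. Put $e=\sum_k(k-1)\deg g_k$. The powers of
the $Q_g$ above contribute at most $q^{e(e+1)/2}$. At most $e$ boxes lie outside
the first columns, and the first column of $\lambda(g)$ contributes at most
$1+2/Q_g$. Hence
$$q^{-m}h(\mu)\leq C^eq^{e(e+1)/2}F(g_1).$$
Let $i,j$ be as in Corollary \ref{rough}, and note that $i(i+j)\leq(i+j/2)^2$.
Taking logarithms and square roots, we see that the labels to be counted satisfy
$$i+\log_qF(g_1)\geq i_0,\qquad
i_0=x-\frac j2-\frac e{\sqrt2}-C\sqrt{1+j+e}.$$

Fix $i,j,e$. There are $\exp O(\sqrt{1+j})$ pairs of symbols, since deleting the
highest entry leaves total rank $j$. There are $\exp O(\sqrt{1+e})$ choices for the
degrees of the $g_k$, and then at most $q^{n-i-j-e}$ choices for the $g_k$. If
$i<i_0$, then by Markov's inequality a proportion at most $Cq^{-2(i_0-i)}$ of these
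satisfies the condition. Summing over $i$, and then over $j$ and $e$, we get at
most
$$\sum_{j,e\geq0}q^{\,n-x-j/2-(1-1/\sqrt2)e+O(\sqrt{1+j+e})}=q^{n-x+O(1)}.$$

2) \emph{Lower bound.} Put $i=\lceil x+C\rceil$. If $i>n$, the trivial character
suffices. Otherwise take a trivial symbol of rank $i$ and of suitable type, a
symbol of rank $0$, and $\mu=1$. Let the eigenvalues other than $\pm1$ be given by
a monic polynomial $g_0$ of degree $n-i$, prime to $z^2-4$.

There are at least $q^{n-i}/3$ such polynomials, and $F(g_0)$ is bounded for at
least half of them. Since $q^{-n}h(\chi)\geq\frac12q^{i(i-1)}/F(g_0)$, these labels
are counted when $C$ is large enough.

3) \emph{Brauer characters.} If $\varphi(1)\leq D$, then
$\chi_\varphi(1)\leq C^{2n}D$ by Theorem \ref{C}. Replacing $D$ by $C^{2n}D$ lowers
$x^2$ by $O(n)$, and so lowers $x$ by $O(1/\varepsilon)$. Now apply 1). If $x^2$
would become negative, then $x=O(1/\varepsilon)$, and we use instead the bound
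$|\Irr(G)|\leq q^{n+O(1)}$, which follows from \cite{Wa}.
\end{proof}

\end{document}
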